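\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
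\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\BM}{H^{\mathrm{BM}}}

\title{On the Chabauty space of $\PSL_2(\RR)$: homotopy groups of closures of spaces of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a finite type hyperbolizable $2$-orbifold, and let $M_S$ be the Chabauty closure of the space of lattices in $\PSL_2(\RR)$ with quotient $S$. Biringer, Lazarovich and Leitner proved that $M_S$ is simply connected when $S$ is complicated enough. We show that if $S$ is a surface then $M_S$ is $|\chi(S)|$-connected, except when $S$ is a sphere with $2p^r-1\geq 5$ punctures for a prime $p$, in which case its first nontrivial homotopy group is $\pi_{|\chi(S)|}\cong\ZZ/p$. The bound $|\chi(S)|$ is attained in every positive genus once there are enough punctures. We also calculate $\pi_1M_S$ for all the orbifolds left open by those authors. Finally, we show that in the presence of cone points, $M_S$ agrees in a growing range of dimensions with an explicit wedge of $2$-spheres and at most one $4$-sphere.
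\end{abstract}

\section{Introduction}

The closed subgroups of a Lie group $G$ form a compact metrizable space $\Sub(G)$ under the \emph{Chabauty topology}. Its algebraic topology is understood in few cases. Hubbard--Pourezza \cite{HP} identified $\Sub(\RR^2)$ with $\bbS^4$, and Kloeckner \cite{Kl} proved that $\Sub(\RR^n)$ is simply connected. For $G=\PSL_2(\RR)$, which is the only group considered below, Baik--Clavier \cite{BC} described the closure of the space of cyclic subgroups, and Warakkagun \cite{Wa} showed that the discrete torsion-free subgroups form a path connected space.

A discrete subgroup of $G$ is the same thing as an oriented hyperbolic $2$-orbifold $X$ with a unit tangent vector $v$, and we write it as $\Gamma(X,v)$. Given a finite type hyperbolizable $2$-orbifold $S$, let $\Sub_S(G)$ be the space of lattices with quotient homeomorphic to $S$, and set
$$M_S:=\overline{\Sub_S(G)}\subset\Sub(G).$$
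Biringer--Lazarovich--Leitner \cite{BLL} described the boundary of $\Sub_S(G)$ and showed that it is a neighborhood deformation retract. Their main application \cite[Theorem 4.3.1]{BLL} is that $M_S$ is simply connected whenever $S$ contains an essential four-holed sphere or one-holed torus. They suggested that one should be able to calculate $\pi_1M_S$ for every $S$. We carry out that calculation, and we extend their theorem to the higher homotopy groups, about which we know of no earlier general results.

\subsection{Higher connectivity}

For surfaces, simple connectivity is the beginning of a vanishing range that is linear in the Euler characteristic.

\begin{named}{Theorem \ref{thm: surfaces}}
Let $S$ be a surface of genus $g$ with $n$ punctures, and let $|\chi|=2g+n-2>0$.
\begin{enumerate}
\item If $g=0$ and $n=2p^r-1\geq5$ for a prime $p$, then $M_S$ is $(|\chi|-1)$-connected and $\pi_{|\chi|}M_S\cong\ZZ/p$.
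\item In every other case, $M_S$ is $|\chi|$-connected.
\item If $g\geq1$ and $n\geq 2^{2g^2+g+2}$, then $\pi_{|\chi|+1}M_S\neq0$.
\end{enumerate}
\end{named}

So all homotopy groups through dimension $|\chi|$ are determined, and in no genus can the vanishing range be increased by one for all $n$. We do not determine the exact connectivity outside parts 1 and 3. In particular, for a closed surface of genus $g$ we obtain only the lower bound $2g-2$.

The idea is that a Chabauty limit does not remember how many cusps collided to form a given cusp. So if we group together all lattices of a fixed genus, their cusps range over a \emph{finite subset space} of a closed surface, rather than a configuration space. Finite subset spaces are highly connected, because their union is weakly contractible \cite{Han,BD}; see Tuffley \cite{Tu} for their homology in the case of surfaces. This accounts for the punctures. The genus is accounted for by Harer's bound \cite{Har} on the cohomological dimension of the mapping class group. What remains is a torsion class coming from the braid group, which we kill in positive genus using a family of rectangular tori. Part 3 combines Bianchi's description \cite{Bi} of the mod $2$ homology of configuration spaces with a theorem of Fullarton--Putman \cite{FP}. A different compactification of moduli space, the harmonic one, was shown by Boes--Egas Santander \cite{BES} to have connectivity that grows with the number of boundary components.

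\subsection{The fundamental group}

Call the cusps and cone points of $S$ its \emph{special points}, a cusp having order $\infty$. We denote a sphere by the list of orders of its special points. When $S$ is a sphere with three special points, $M_S$ is a closed $3$-manifold that is identified in \cite[Proposition 4.2.3]{BLL}. The following theorem covers every other orbifold.

\begin{named}{Theorem \ref{thm: pi1}}
Suppose that $S$ is not a sphere with three special points. Let it have $n$ cusps and $d$ cone points, with $\rho$ distinct orders among the cone points. Then $M_S$ is simply connected unless $S$ has genus zero and appears in the table below, where different letters denote different orders.
\begin{center}
\begin{tabular}{l|l}
$(n,d)$ & $\pi_1M_S$\\ \hline
$(0,4)$, orders $a,a,a,b$ & $\ZZ/2$\\
$(0,4)$, orders $a,a,b,b$ & $\ZZ$\\
$(0,4)$, orders $a,a,b,c$ & $\ZZ*\ZZ/2$\\
$(0,4)$, four different orders & $\ZZ*\ZZ*\ZZ/2$\\
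$(1,3)$ & the free product of $\rho+1$ copies of $\ZZ/2$\\
$(2,2)$ & $(\ZZ/2)^{\rho}$\\
$(0,5)$ & $(\ZZ/2)^{\rho-1}*\ZZ/2$\\
$(3,1)$, $(1,4)$, $(0,6)$ & $\ZZ/2$
\end{tabular}
\end{center}
For the spheres $(2,2,2,b)$ with $3\leq b\leq\infty$ and $(2,2,2,2,2)$, one free factor $\ZZ/2$ must be deleted from the group in the table.
\end{named}

The proof builds the universal cover of $M_S$ out of labellings of simple closed curves. It is similar in spirit to Charney--Lee's combinatorial model \cite{CL} for the Deligne--Mumford compactification, and it does not use \cite[Theorem 4.3.1]{BLL}.

\subsection{Cone points}

High connectivity fails for orbifolds, and we can say exactly how. If $S$ has genus $g$, with $n$ cusps and $d$ cone points, set
$$\kappa(S):=2g+n+\lfloor d/2\rfloor.$$
Let $W_S$ be a wedge of spheres with one $\bbS^2$ for each distinct order $a\geq3$ of a cone point of $S$, a further $\bbS^2$ if exactly one cone point has order $2$, and an $\bbS^4$ if at least two cone points have order $2$.

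\begin{named}{Theorem \ref{thm: orbifolds}}
If $\kappa(S)\geq9$, there is a $(\kappa(S)-4)$-connected map $W_S\longrightarrow M_S$. In particular, $\pi_jM_S\cong\pi_jW_S$ for all $j\leq\kappa(S)-5$.
\end{named}

\subsection{Outline}
Section \ref{sec: background} recalls what we need from \cite{BLL} and translates the Chabauty topology into conformal terms. We calculate fundamental groups in \S\ref{sec: loops}. Section \ref{sec: subsets} concerns finite subset spaces, and its results are applied to surfaces in \S\ref{sec: surfaces} and to orbifolds in \S\ref{sec: cones}.

\section{Background on spaces of lattices}\label{sec: background}

\subsection{The strata}

All orbifolds are connected, oriented and of finite type. The \emph{signature} $(g;\bb;n)$ lists the genus, the multiset of orders of the cone points, and the number of cusps. A simple closed curve in the regular part is \emph{essential} if it does not bound a disc with at most one cone point; peripheral curves are allowed. A suborbifold is essential if its boundary curves are. A \emph{$(2,2)$-disc} is a disc with exactly two cone points, both of order $2$.

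Let $o\in\HH^2$ be the base point. Let $\cN$ be the circle of parabolic one-parameter subgroups of $G$, let $\cA$ be the set of hyperbolic one-parameter subgroups, and let $\cA'$ be the set of full stabilizers of geodesics. Both $\cA\cup\cN$ and $\cA'\cup\cN$ are M\"obius bands with boundary $\cN$. In each, the groups whose axis contains $o$ form the core circle.

\begin{theorem}[{\cite[3.4.3, 4.1.1, 4.2.1, 4.2.2, 4.2.5]{BLL}}]\label{thm: BLL}
Suppose $S$ is not a sphere with three cone points.
\begin{enumerate}
\item On discrete groups, Chabauty convergence is smooth convergence of vectored orbifolds, and $\Sub_S(G)$ is a manifold.
\item $M_S$ is the union of $\cN$, of the $\Sub_T(G)$ for all hyperbolizable essential suborbifolds $T\subset S$, of $\cA$ if some essential nonperipheral curve bounds no $(2,2)$-disc, and of $\cA'$ if $S$ has at least two cone points of order $2$.
\item Suppose the base points of a convergent sequence in $\Sub_S(G)$ go arbitrarily deep into the thin part. If they stay a bounded distance from the core geodesic, the limit lies in $\cA'$ or $\cA$, according as the core bounds a $(2,2)$-disc or not. Otherwise the limit lies in $\cN$.
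\item The boundary $M_S\setminus\Sub_S(G)$ has a neighborhood that deforms onto it within $M_S$, by a homotopy that fixes the boundary pointwise.
\end{enumerate}
\end{theorem}

We call the sets in part 2 \emph{strata}. If $S$ has signature $(g;\bb;n)$, then a hyperbolizable signature $(h;\ba;m)$ with $m\geq1$ gives a stratum exactly when $h\leq g$, $\ba\subset\bb$ and
\begin{equation}\label{eq: k}
m\leq k(h,\ba):=n+2(g-h)+\lfloor(|\bb|-|\ba|)/2\rfloor .
\end{equation}
Indeed, a component of $S\setminus T$ with one boundary curve uses up a cusp, two cone points or a handle, while one with $j\geq2$ boundary curves uses up at least $j-1\geq j/2$ handles. Conversely, any $m\leq k(h,\ba)$ is realized by choosing components of the first kind and annuli, and putting whatever is left over into one of them.

\begin{lemma}\label{lem: ANR}
Every finite closed union of strata is a compact ANR.
\end{lemma}
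\begin{proof}
Such a union is compact, metrizable and finite dimensional, so by \cite[Chapter V]{Bo} it suffices to prove that it is locally contractible. This is clear for unions of $\cN,\cA,\cA'$. Now add the strata $\Sub_T(G)$ one at a time. The new stratum is an open subset that is a manifold. By Theorem \ref{thm: BLL}(4), a small neighborhood of an old point deforms by a small homotopy into the old union, where it contracts by induction.
\end{proof}

Hence if $F'\subset F$ are two such unions, $H_j(F,F')$ is the Borel--Moore homology $\BM_j(F\setminus F')$. Coefficients are in $\ZZ$ unless stated otherwise.

\subsection{Conformal convergence}

Let $\Gamma(X_i,v_i)$ be lattices in $M_S$. Let $X$ be an orbifold with a complex structure in which all ends are punctures, and let $v$ be a tangent direction on $X$. We do not assume that $X$ is hyperbolic.

\begin{definition}
We say $(X_i,v_i)\to(X,v)$ \emph{conformally} if there are compact cores $\Omega_i$ exhausting $X$ and embeddings $\psi_i:\Omega_i\to X_i$ with essential images, such that the pulled back complex structures converge smoothly on compact sets to that of $X$, and the directions $d\psi_i^{-1}(v_i)$ converge to $v$.
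\end{definition}

This happens when a node forms, or when special points collide away from the base point, with each cluster becoming a puncture. The following is a version of the Carath\'eodory convergence theorem, compare \cite[Proposition 3.4.6]{BLL}.

\begin{lemma}\label{lem: conformal}
Suppose $(X_i,v_i)\to(X,v)$ conformally, and set $\Gamma_i=\Gamma(X_i,v_i)$.
\begin{enumerate}
\item If $X$ is hyperbolic, then $\Gamma_i\to\Gamma(X,v)$.
\item If $X$ is $\CC^*$ or $\CC^*/(z\sim1/z)$, every accumulation point $H$ of the $\Gamma_i$ is nondiscrete. The orbit of $o$ under the identity component of $H$ makes the same angle with the base vector as the circles $|z|=\mathrm{const}$ make with $v$. In the second case $H$ lies on the core of $\cA'$, so it is unique.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the disc model with $o=0$ and pass to subsequences freely. Since $\psi_i$ is $\pi_1$-injective, it lifts to an embedding $\phi_i:\tilde\Omega_i\to\HH^2$ that is equivariant under an injection $\sigma_i:\pi_1X\to\Gamma_i$.

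In case 1 write $\pi_1X=\Gamma:=\Gamma(X,v)$, and normalize the lifts by the base vectors. The $\phi_i$ are bounded, so they converge smoothly on compact sets to a holomorphic map $\phi$ that is constant or injective. If $\phi$ were constant, the images of a finite generating set of $\Gamma$ would move $o$ arbitrarily little, and the Margulis lemma would make $\Gamma$ virtually nilpotent. So $\phi$ is injective, and $\sigma_i$ converges to a discrete faithful representation $\sigma$. Now $\phi$ descends to a conformal embedding $X\to\sigma(\Gamma)\backslash\HH^2$ that is an isomorphism on $\pi_1$. It sends punctures to punctures, so it is onto. Hence $\phi$ is an isometry fixing the base vector, that is, $\phi=\mathrm{id}$. Thus $\sigma_i(\gamma)\to\gamma$ for all $\gamma\in\Gamma$. Conversely, if $\gamma_i\in\Gamma_i$ is bounded, then $\gamma_i\phi_i(o)$ eventually lies in the $\phi_i$-image of a fixed compact set. As $\psi_i$ is an embedding, $\gamma_i=\sigma_i(\gamma_i')$ with $\gamma_i'$ bounded. So $\Gamma_i\to\Gamma$.

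In case 2, the domains $\tilde\Omega_i$ exhaust the plane with coordinate $w=\log z$. Normalized quasiconformal embeddings form a normal family, and conformal embeddings of $\CC$ are affine. So $\phi_i(w)=\lambda_i(w-w_0+o(1))$ on compact sets, where $w_0$ is the base point, and $\lambda_i\to0$ as the $\phi_i$ are bounded. The image under $\sigma_i$ of translation by $2\pi i$ is therefore a non-elliptic element tending to the identity, and it moves $o$ asymptotically in the stated direction. Its powers converge to the identity component of $H$. In the second case, the fixed point of $\sigma_i(w\mapsto-w)$ tends to $o$, so $H$ contains the half turn about $o$.
\end{proof}

\subsection{Filling in the cusps}

Let $U_{h,\ba}\subset M_S$ be the union of the strata with signatures $(h;\ba;m)$, $m\geq1$. Genus and cone points can only be lost in a limit, so $U_{h,\ba}$ is locally closed. Filling in the cusps, we write its elements as triples $(\bar X,v,P)$. Here $\bar X$ is a compact orbifold with a complex structure, $v$ is a tangent direction, and $P$ is a nonempty set of at most $k(h,\ba)$ points that avoids the cone points and the base point. Every such triple with $\bar X\setminus P$ hyperbolic occurs.

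\begin{proposition}\label{prop: filling}
In $U_{h,\ba}$, we have $(\bar X_i,v_i,P_i)\to(\bar X,v,P)$ if and only if there are diffeomorphisms $f_i:\bar X\to\bar X_i$ under which the complex structures and base directions converge, and $f_i^{-1}(P_i)\to P$ in the Hausdorff topology.
\end{proposition}
\begin{proof}
The `if' direction is Lemma \ref{lem: conformal}(1). Conversely, smooth convergence gives almost isometric embeddings $\psi_i$ of larger and larger cores of $\bar X\setminus P$. Their images are essential and carry all the genus and cone points, so each complementary component in $\bar X_i$ is a disc that meets $P_i$. Fix a conformal disc $D$ about a point of $P$. Identify the corresponding disc bounded by $\psi_i(\partial D)$ with the unit disc, putting a point of $P_i$ at the origin. In these coordinates $\psi_i$ subconverges to a conformal isomorphism of punctured discs, and the points of $P_i$ in the disc tend to the origin. Interpolating between $\psi_i$ and its limit on a fixed annulus in each such $D$ gives $f_i$.
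\end{proof}

When $h\geq1$ or $e:=|\ba|\geq2$, let $\cB_{h,\ba}$ be the moduli space of pairs $(\bar X,v)$ with $v$ based at a regular point. It is an orientable aspherical manifold of dimension $6h-3+2e$. Its fundamental group has finite index in the mapping class group of a genus $h$ surface with one boundary component and $e$ marked points. By Harer \cite{Har}, this group has cohomological dimension $4h-2+e$ if $h\geq1$, and $e-1$ if $h=0$. So by Poincar\'e duality, for every local system $\mathcal L$,
\begin{equation}\label{eq: harer}
\BM_j(\cB_{h,\ba};\mathcal L)=0\quad\text{for}\quad j<\beta(h,e):=\begin{cases}2h-1+e&h\geq1,\\ e-2&h=0.\end{cases}
\end{equation}

\section{Loops in the closure}\label{sec: loops}

Throughout this section, $S$ is not a sphere with three special points. We set $M:=M_S\cup\cA$, which usually equals $M_S$.

\subsection{Loops of lattices}

\begin{lemma}\label{lem: trivial loops}
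The following are nullhomotopic in $M_S$: every loop in $\Sub_S(G)$; every loop $t\mapsto\Gamma(X,v_t)$ of lattices in $M_S$, where $v_t$ is a loop in $T^1X$; the circle $\cN$; and the core of $\cA'$, if $\cA'\subset M_S$.
\end{lemma}
\begin{proof}
The vectors based at cone points have codimension two in $\Sub_S(G)$, so we may work in their complement. Its fundamental group is the mapping class group of $S$ with a disc removed. By the Birman exact sequence \cite[Chapter 4]{FM}, this is generated by half twists that exchange two special points of equal order, together with twists about nonseparating curves if $S$ has positive genus, or twists about curves enclosing two special points if $S$ has genus zero.

Up to conjugacy, each generator is an arbitrarily small loop around a degeneration in which a nonseparating node forms or two special points collide. By our assumption on $S$, the conformal limit is either hyperbolic or the sphere $(2,2,\infty)=\CC^*/(z\sim1/z)$. So by Lemma \ref{lem: conformal} these loops converge uniformly to a point of $M_S$, and they are nullhomotopic by Lemma \ref{lem: ANR}.

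The other loops are uniform limits of loops in $\Sub_S(G)$, and close loops in a compact ANR are homotopic. For $v_t$, push forward by the almost isometric maps. For $\cN$, rotate the base vector of a nearby lattice by $2\pi$. For the core of $\cA'$, rotate by $\pi$ a vector based at a cone point in a $(2,2)$-disc with very short core.
\end{proof}

\subsection{A presentation}

In this section a \emph{curve} is an isotopy class of co-oriented essential simple closed curves, and $\bar\delta$ is $\delta$ with the opposite co-orientation. Call $\delta$ \emph{visible} if the side it points away from is neither a cusp neighborhood nor a $(2,2)$-disc. On a hyperbolic orbifold, at least one of $\delta,\bar\delta$ is visible. For finite $a$, an \emph{$a$-pair} $(\delta,\delta')$ consists of the two outward pointing boundary curves of an essential annulus with one cone point, of order $a$. An \emph{$\infty$-pair} consists of two outward pointing boundary curves of an essential pair of pants without cone points.

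\begin{definition}
Fix a visible curve $\delta_0$ on $S$. The group $\Pi_S$ has a generator $y$, a generator $r_a$ for each finite $a$ such that $S$ has an $a$-pair, and a generator $u(\delta)$ for each $\Mod(S)$-orbit of curves. With $r_\infty:=1$, its relations are $u(\delta_0)=1$ and
\begin{equation}\label{eq: rules}
u(\bar\delta)=y\,u(\delta)\ \text{ for every curve }\delta,\qquad u(\delta')=r_a\,u(\delta)\ \text{ for every $a$-pair }(\delta,\delta').
\end{equation}
\end{definition}

Note that $y^2=r_a^2=1$. Call two curves \emph{linked} if they are joined by a chain of reversals and $a$-pairs. All curves of a pants decomposition, including the peripheral ones, are linked. So on an orbifold with a cusp, all curves are linked.

\begin{proposition}\label{prop: presentation}
There is an isomorphism $\pi_1M\cong\Pi_S$. Under it, $y$ is the class of the core of $\cA$, and $r_a$ is the class of a loop of lattices with signature $(a,\infty,\infty)$ that exchanges the two cusps.
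\end{proposition}
\begin{proof}
We assign two mutually reverse curves to each nondiscrete group in $M$. For a group in $\cA$, they are the co-orientations of the axis, and both are visible. For a group in $\cN$ or $\cA'$, one is visible and is thought of as pointing towards the fixed point or the axis. With this convention, every curve of a group $\Gamma\in M$ \emph{persists} to a curve of each nearby group, in a locally consistent way. If $\Gamma$ is a lattice, we use the almost isometric maps. Otherwise, we use the core of the thin part containing the base point, see Theorem \ref{thm: BLL}(3).

\medskip\noindent\emph{Step 1: a connected cover with deck group $\Pi_S$.} A \emph{labelling} of $\Gamma\in M$ is a function from its curves to $\Pi_S$ that satisfies \eqref{eq: rules}. If $\Gamma$ is cocompact, we also require it to be a right translate of $u$. Labellings exist: for a lattice, pull back $u$ under an essential embedding into $S$. A labelling is determined by its value on one curve, so $\Pi_S$ acts simply transitively on the labellings of $\Gamma$ from the right.

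Let $E$ be the set of labelled groups. We trivialize $E\to M$ near $\Gamma$ by evaluating on the continuation of one curve of $\Gamma$. The transition functions are locally constant, since finite chains of reversals and pairs persist, as do the markings of a compact orbifold. So $E$ is a principal $\Pi_S$-cover.

Index the sheets of $E$ over $\cN$ by the value on the visible curve. Pinching a visible curve $\delta$ shows that the section $u$ over $\Sub_S(G)$ accumulates on the sheet $u(\delta)$. Also, the sheets $1$ and $y$ are joined over $\cA$. These elements generate $\Pi_S$, so $E$ is connected.

\medskip\noindent\emph{Step 2: $E$ is universal.} Let $\tilde M$ be the universal cover, with deck group $\Lambda$ acting on the right. It suffices to show that $\tilde M$ is induced from $E$ by a homomorphism $\Pi_S\to\Lambda$, for then the surjective monodromy $\Lambda\to\Pi_S$ is also injective. By Lemma \ref{lem: trivial loops}, $\tilde M$ is trivial over a neighborhood $\Theta$ of $\cN$. Fix a sheet $\tilde\Theta$. We will associate to each $\tilde\Gamma\in\tilde M$ a $\Lambda$-valued function $f=f_{\tilde\Gamma}$ on the curves of its image $\Gamma$.

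Suppose $\Gamma=\Gamma(X,v)$ is a lattice. Let $\cT^1$ be the space of marked hyperbolic structures on $X$ with a unit vector, a $T^1X$-bundle over Teichm\"uller space. By Lemma \ref{lem: trivial loops}, the map $\cT^1\to M$ lifts to $\tilde M$ through $\tilde\Gamma$. For visible $\delta$, consider the subset of $\cT^1$ where the base point lies in the $\epsilon$-thin part around $\delta$, on the side that $\delta$ points away from, and at distance more than $1/\epsilon$ from the core geodesic if there is one. This subset is connected, by Fenchel--Nielsen coordinates, and for small $\epsilon$ it maps into $\Theta$. So it lifts into a single sheet $\tilde\Theta\lambda$, and we set $f(\delta)=\lambda$.

If $\Gamma$ is nondiscrete, define $f(\delta)$ in the same way, by conjugating so that the base point moves away from the axis, if there is one. On $\cA'$ either side of the axis gives the same answer, by Lemma \ref{lem: trivial loops}. On $\cA$, the element $f(\bar\delta)f(\delta)^{-1}$ is $\Lambda$-invariant and locally constant. The space of co-oriented geodesics is connected, so this is a constant $y$, the class of the core. For curves that are not visible, put $f(\delta)=yf(\bar\delta)$. We now observe:
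\begin{itemize}
\item[$(*)$] If $\Gamma$ is nondiscrete, or if $\delta$ points into a cusp of $\Gamma$, then $f_{\tilde\Gamma'}(\delta)=f_{\tilde\Gamma}(\delta)$ for all $\tilde\Gamma'$ near $\tilde\Gamma$.
\end{itemize}
Indeed, in these cases $f_{\tilde\Gamma}$ is computed along a compact path of conjugates $g_t\Gamma g_t^{-1}$, and the same $g_t$ serve for all nearby groups.

Next we check \eqref{eq: rules} for lattices. If both $\delta$ and $\bar\delta$ are visible, pinch $\delta$ with the base point on it. The limit lies in $\cA$, so $(*)$ gives $f(\bar\delta)=yf(\delta)$. Given an $a$-pair, pinch the boundary of the suborbifold defining it. By $(*)$, $f(\delta')f(\delta)^{-1}$ equals the same expression for two cusps of a lattice with signature $(a,\infty,\infty)$. Such lattices with an ordered pair of distinct cusps form a connected space, so this is a constant $r_a$. When $a=\infty$, using all three cusps gives $r_\infty^2=r_\infty$, so $r_\infty=1$.

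Over $\Sub_S(G)$, the function $f$ is $\Mod(S)$-invariant, because $\tilde M$ is trivial there. Normalized by $f(\delta_0)=1$, it therefore defines a homomorphism $\Pi_S\to\Lambda$. The map $\tilde\Gamma\mapsto f_{\tilde\Gamma}$ from $\tilde M$ to the induced cover is equivariant, and it is continuous by $(*)$. So it is an isomorphism.
\end{proof}

\subsection{The calculation}

\begin{theorem}\label{thm: pi1}
If $S$ is not a sphere with three special points, then $\pi_1M_S$ is as described in \S1.2.
\end{theorem}
\begin{proof}
Suppose first that $S$ has positive genus. The nonseparating curves form one orbit, so $y=1$. Each cone point lies in an annulus bounded by nonseparating curves, so $r_a=1$. Every pants decomposition contains a nonseparating curve, so $u$ is constant, and $\Pi_S=1$.

Now let $S$ have genus zero. Call a set of special points \emph{heavy} if it contains a cusp or two cone points. The orbit of a curve is determined by the set $A$ of special points on the side it points to, up to permutations preserving orders, and both $A$ and $A^c$ must be heavy. For a cone point $i$ of order $a$, write $r_i=r_a$. For heavy $A,B,C$, the relations become:
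\begin{itemize}
\item[(R1)] $u(A^c)=y\,u(A)$;
\item[(R2)] $u(B)=r_i\,u(A)$ if $A,B,\{i\}$ partition the special points;
\item[(R3)] $u(A)=u(B)$ if $A,B,C$ partition the special points.
\end{itemize}
Unless $(n,d)=(0,4)$, all curves are linked: when $n=0$ this follows from connectivity of the curve complex. So $\Pi_S$ is then generated by $y$ and the $r_i$. Below, $*$ is a cusp, $i,j,k,l$ are distinct cone points, and we normalize $u$ to be $1$ on the first set mentioned.

\begin{itemize}
\item $(n,d)=(4,0)$. (R3) gives $u(*)=u(**)=1$, so $y=1$ by (R1), and $\Pi_S=1$.
\item $(3,1)$. The relations say exactly that $u(*)=u(*i)=1$ and $u(**)=u({*}{*}i)=y=r_i$. So $\Pi_S=\ZZ/2$.
\item $(2,3)$. (R3) gives $u(*)=u(*i)=1$ for all $i$. Then (R2) gives $r_k=1$ and $u(*jk)=1$, and (R1) gives $y=1$. So $\Pi_S=1$.
\item $(2,2)$. (R3) gives $u(*)=u(ij)=1$, and (R2) gives $u(*i)=r_j$ and $u(*j)=r_i$. The only other relation is $y=r_ir_j$. Since $y^2=1$, we get $\Pi_S=(\ZZ/2)^\rho$.
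\item $(1,3)$. We have $u(*)=1$ and $u(ij)=r_k$, and (R1) defines the remaining values. So $\Pi_S$ is the free product of $\langle y\rangle$ and the $\rho$ groups $\langle r_a\rangle$, all of order two.
\item $(0,6)$ and $(1,4)$. (R3) gives $u(ij)=1$ for all $i,j$, and also $u(*)=1$ in the second case. By (R2), a set $A$ complementary to three cone points has $u(A)=r_l$ for each of those three points $l$. So all the $r_l$ equal a single element $r$. By (R2) again $u(A^c)=r$, so $y=1$. Conversely, raising $r$ to the number of cone points in a set satisfies all the relations. So $\Pi_S=\ZZ/2$.
\item $(0,5)$. (R1) expresses triples in terms of pairs, leaving a free factor $\langle y\rangle=\ZZ/2$. Number the points $1,\dots,5$. Applying (R2) around the cycle $12,34,15,23,45,12$ gives $r_3r_1r_4r_2r_5=1$. By symmetry the product is trivial in every order, so the $r_i$ commute. Conversely, if they commute and have trivial product, then $u(ij)=r_ir_jr_1r_2$ solves (R2). Some order occurs an odd number of times, so the $r_i$ generate $(\ZZ/2)^{\rho-1}$.
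\item $(0,4)$. Only (R1) occurs. So $\Pi_S$ is the free product of $\langle y\rangle$ with a free group of rank $s-1$, where $s$ is the number of ways to divide the four orders into two pairs. Here $y=1$ if some division has equal halves, and otherwise $y$ has order two.
\end{itemize}

If $T\subset S$ is essential, then $M_T\subset M_S$, and the induced map on $\pi_1$ preserves $y$ and the $r_a$. If $n+\lfloor d/2\rfloor\geq4$, then by \eqref{eq: k} the orbifold $S$ contains one of type $(4,0)$, and each cone point lies in one of type $(3,1)$. So $r_i=y=1$. In the two remaining cases $(1,5)$ and $(0,7)$, each cone point lies in a suborbifold of type $(2,3)$, so again $\Pi_S=1$.

Finally, $M\neq M_S$ exactly when every essential nonperipheral curve bounds a $(2,2)$-disc, that is, for $(2,2,2,b)$ and $(2,2,2,2,2)$. Then $M$ is obtained by attaching a M\"obius band to $M_S$ along the nullhomotopic loop $\cN$. So $\pi_1M_S$ is obtained from $\Pi_S$ by killing the free factor $\langle y\rangle$.
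\end{proof}

\section{Finite subset spaces}\label{sec: subsets}

\subsection{Homology}

Let $\exp_kY$ be the space of nonempty subsets of $Y$ with at most $k$ elements, in the Hausdorff topology. Then $\exp_kY\setminus\exp_{k-1}Y$ is the unordered configuration space $\Conf_kY$. We use the fact that for a connected finite complex $Y$, the direct limit of the $\exp_kY$ is weakly contractible, see \cite{Han} or \cite[\S3.4.1]{BD}.

\begin{lemma}\label{lem: exp}
Let $Y$ be a compact Riemann surface with a nonempty finite set removed. With any coefficients, $\BM_j(\exp_kY)=0$ for $j<k$, and $\BM_k(\exp_kY)$ is the cokernel of the boundary map
$$\BM_{k+2}(\Conf_{k+2}Y)\longrightarrow\BM_{k+1}(\Conf_{k+1}Y).$$
\end{lemma}
\begin{proof}
The one point compactification of $\exp_kY$ is the quotient of $\exp_k(Y\cup\infty)$ by the subspace of sets containing $\infty$. In the direct limit this subspace is a retract, via $P\mapsto P\cup\infty$, so it too is weakly contractible. Hence
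\begin{equation}\label{eq: limit}
\varinjlim_k\BM_*(\exp_kY)=0.
\end{equation}
Each $\Conf_mY$ is a smooth affine variety of complex dimension $m$, so $\BM_j(\Conf_mY)=0$ for $j<m$. Both claims follow by filtering the limit by cardinality, starting from $\exp_kY$.
\end{proof}

Let $\Aff^+$ be the group of maps $z\mapsto az+b$ with $a>0$ and $b\in\CC$. For $k\geq2$ set
$$L_k:=(\exp_k\CC\setminus\exp_1\CC)/\Aff^+,\qquad Y_k:=\Conf_k\CC/\Aff^+.$$
Normalizing the smallest disc containing a set shows that $L_k$ is compact, and that $\exp_k\CC$ is the product of $\CC$ with the open cone on $L_k$. Let $e_m\subset Y_m$ be the open $(m-2)$-cell of configurations that lie on a horizontal line.

\begin{lemma}\label{lem: link}
Let $k\geq3$. Then $\tilde H_j(L_k)=0$ for $j<k-2$. The group $\BM_{k-1}(Y_{k+1})$ is generated by $e_{k+1}$, and the boundary map identifies it with $H_{k-2}(L_k)$. It is $\ZZ/p$ if $k+1=2p^r$ for a prime $p$, and zero otherwise.
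\end{lemma}
\begin{proof}
We recall the calculation of Fuks \cite{Fu} and Vainshtein \cite{Va}. Grouping points by imaginary part divides $Y_m$ into cells, and configurations that occupy $\ell$ horizontal lines give cells of dimension $m+\ell-3$. So $e_m$ is the unique cell of lowest dimension. The boundary of the cell with $a$ points on one line and $m-a$ on another is $\pm e_m$ times the signed count of $(a,m-a)$-shuffles. This count is zero if $m$ is even and $a$ is odd, and it is $\binom{\lfloor m/2\rfloor}{\lfloor a/2\rfloor}$ otherwise. For $m\geq3$, the greatest common divisor of these numbers over $0<a<m$ is $p$ if $m=2p^r$, and $1$ otherwise. This calculates $\BM_{m-2}(Y_m)$.

Since $\tilde H_j(L_k)=\BM_{j+3}(\exp_k\CC)$, the direct limit of the $L_k$ is acyclic by \eqref{eq: limit}. As before, $\tilde H_j(L_k)=0$ for $j<k-2$, and $H_{k-2}(L_k)$ is the cokernel of $\BM_k(Y_{k+2})\to\BM_{k-1}(Y_{k+1})$. One of $k+1,k+2$ is odd, so this map is zero.
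\end{proof}

\subsection{Lattices of genus zero}

Suppose $\cA\subset M_S$ and $\kappa:=\kappa(S)\geq3$, and set $F_0:=\cN\cup\cA\cup U_{0,\emptyset}$. Put the base point of a punctured sphere at $\infty$, with base vector $1$ in the coordinate $-1/z$. By Proposition \ref{prop: filling}, recording the punctures identifies $U_{0,\emptyset}$ with $L_\kappa\setminus L_2$.

\begin{proposition}\label{prop: genus zero}
This identification extends to a map $q:F_0\to L_\kappa$ that is an isomorphism on homology.
\end{proposition}
\begin{proof}
A point of $L_2$ is a copy of $\CC^*$ with a tangent direction. Identify $L_2$ with $\RR P^1$ using the angle between this direction and the circles $|z|=\mathrm{const}$. For $H\in\cA\cup\cN$, let $q(H)\in L_2$ be the angle between the base vector and the orbit $H\cdot o$.

Suppose lattices $\Gamma_i\in U_{0,\emptyset}$ converge to $H\in\cA\cup\cN$, and $q(\Gamma_i)\to P$. The corresponding surfaces converge conformally to $\hat\CC\setminus P$, so Lemma \ref{lem: conformal} gives $|P|=2$ and $P=q(H)$. Thus $q$ is continuous. It maps the core of the M\"obius band $\cA\cup\cN$ homeomorphically onto $L_2$, and the complement of the band homeomorphically onto $L_\kappa\setminus L_2$. The five lemma finishes the proof.
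\end{proof}

\section{Surfaces}\label{sec: surfaces}

\subsection{The genus filtration}

\begin{theorem}\label{thm: surfaces}
Let $S$ be a surface of genus $g$ with $n$ punctures, and let $|\chi|=2g+n-2>0$.
\begin{enumerate}
\item If $g=0$ and $n=2p^r-1\geq5$ for a prime $p$, then $M_S$ is $(|\chi|-1)$-connected and $\pi_{|\chi|}M_S\cong\ZZ/p$.
\item In every other case, $M_S$ is $|\chi|$-connected.
\item If $g\geq1$ and $n\geq 2^{2g^2+g+2}$, then $\pi_{|\chi|+1}M_S\neq0$.
\end{enumerate}
\end{theorem}

The proof occupies this section. For the thrice punctured sphere, $M_S\cong\bbS^3$ by \cite[Proposition 4.2.3]{BLL}. In all other cases $\cA\subset M_S$, and $M_S$ is simply connected by Theorem \ref{thm: pi1}. So by the Hurewicz theorem it is enough to work with homology. Write $\kappa=2g+n=|\chi|+2$.

Let $F_h\subset M_S$ be the closed set consisting of $\cN\cup\cA$ and the lattices of genus at most $h$. Suppose $h\geq1$. By Proposition \ref{prop: filling} and \eqref{eq: k}, $F_h\setminus F_{h-1}$ is a fiber bundle over $\cB_{h,\emptyset}$ whose fiber is $\exp_{\kappa-2h}$ of a once punctured surface of genus $h$. The one exception is $h=g$ and $n=0$, when it is $\cB_{g,\emptyset}$ itself. By \eqref{eq: harer}, Lemma \ref{lem: exp} and the Leray spectral sequence, its Borel--Moore homology vanishes in degrees less than $(2h-1)+(\kappa-2h)$. Hence, with any coefficients,
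\begin{equation}\label{eq: relative}
H_j(F_h,F_0)=0\quad\text{for all }j\leq\kappa-2\text{ and all }h.
\end{equation}
By Proposition \ref{prop: genus zero} and Lemma \ref{lem: link}, $\tilde H_j(M_S)=0$ for $j<\kappa-2$, and $H_{\kappa-2}(M_S)$ is a quotient of $H_{\kappa-2}(F_0)$. The latter group is $\ZZ/p$ if $\kappa+1=2p^r$, and zero otherwise. When $g=0$ we have $M_S=F_0$. This proves part 1, and it reduces part 2 to the next proposition.

\subsection{Killing the torsion class}

\begin{proposition}
If $g\geq1$ and $N:=\kappa+1=2p^r$, then $H_{\kappa-2}(F_0)\to H_{\kappa-2}(F_1)$ is zero.
\end{proposition}
\begin{proof}
Let $T$ be a torus with $m:=N-2$ punctures. By \eqref{eq: k}, $M_T$ is the disjoint union of $F_1$, the stratum $Y_N$ of spheres with $N$ punctures, and $\Sub_T(G)$. The composition of boundary maps
$$\BM_{N-1}(\Sub_T(G))\overset{\partial}{\longrightarrow}\BM_{N-2}(Y_N)\longrightarrow H_{N-3}(F_1)$$
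is zero. By Lemma \ref{lem: link} the middle group is $\ZZ/p$, generated by $e_N$, and the second map has the same image as $H_{\kappa-2}(F_0)$. So it suffices to show that $\partial$ is onto.

For $\tau\in(0,\infty)$ and $0<u_1<\dots<u_m<1$, take the torus $\CC/(\ZZ+i\tau\ZZ)$ punctured at the $u_j$, with base vector $1$ at the origin. This is a map $c$ from an open $(N-1)$-cell to $\Sub_T(G)$. We add two kinds of boundary faces to the cell, and extend $c$ using Lemma \ref{lem: conformal}.
\begin{itemize}
\item As $\tau\to\infty$, use the coordinate $\zeta=-\cot\pi u$. The limit is the sphere punctured at $\pm i$ and at arbitrary real points $\zeta_1<\dots<\zeta_m$.
\item As $\tau\to0$, there is one face for each $s=0,\dots,m$. Its coordinates are $\zeta_j=-\coth(\pi u_j/\tau)$ for $j\leq s$ and $\zeta_j=-\coth(\pi(u_j-1)/\tau)$ for $j>s$. The limit is the sphere punctured at $\zeta_1<\dots<\zeta_s<-1<1<\zeta_{s+1}<\dots<\zeta_m$.
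\end{itemize}
The extended map is proper as a map to $M_T\setminus F_1$. Indeed, take a sequence that leaves every compact subset of the enlarged cell, and rescale so that the minimum of $1$, $\tau$ and the distance from the origin to the punctures becomes $1$. A subsequence converges conformally to a torus with between $1$ and $m-1$ punctures, or to a sphere with between $2$ and $N-1$ punctures. By Lemma \ref{lem: conformal}, the groups accumulate only in $F_1$.

Each $\zeta_j$ is an increasing function of $u_j$. So if we orient all faces by $d\zeta_1\cdots d\zeta_m$, then $\partial c$ is, up to sign, the face at $\tau=\infty$ minus the sum of the faces at $\tau=0$. For $0\leq s\leq t\leq m$, let $e_{s,t}$ be the cell of real configurations $\{\pm1,\zeta_1,\dots,\zeta_m\}$ in which $s$ of the $\zeta_j$ are less than $-1$ and $t$ are less than $1$. It is the parametrization of $e_N$ in which the points in positions $s+1$ and $t+2$ are normalized, so $e_{s,t}=(-1)^{s+t}e_N$ for a suitable orientation of $e_N$. The faces at $\tau=0$ therefore contribute
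$$\sum_{s}e_{s,s}=(N-1)\,e_N.$$
Rotating the pair $\pm i$ to $\pm1$ gives a Borel--Moore homology from the face at $\tau=\infty$ to
$$\sum_{s\leq t}e_{s,t}=\sum_{j=0}^m(-1)^j(m+1-j)\,e_N=\frac N2\,e_N.$$
Since $p$ divides $N/2$, we conclude that $\partial c=\pm e_N$.
\end{proof}

\subsection{Sharpness}

It remains to prove part 3. Let $\Sigma$ be a closed surface of genus $g\geq1$, let $Y=\Sigma\setminus\{x\}$, and let $\Mod_g^1=\pi_1\cB_{g,\emptyset}$ be the mapping class group with one boundary component. Set
$$W:=\BM_n(\exp_nY;\FF_2),\qquad V:=H^1(\Sigma;\FF_2),\qquad Q:=\Sp_{2g}(\FF_2).$$
The lowest corner of the spectral sequence used above, together with Poincar\'e duality, gives an exact sequence
$$H_{\kappa-1}(M_S;\FF_2)\longrightarrow H^{4g-2}(\Mod_g^1;W)\longrightarrow H_{\kappa-2}(F_{g-1};\FF_2).$$
The last group has dimension at most one, by \eqref{eq: relative} and Lemma \ref{lem: link}. So it suffices to show that the middle group has dimension at least two.

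\begin{lemma}\label{lem: W}
As a $\Mod_g^1$-module, $W^*$ is the kernel of $D:\Sym^{n+1}V\to\Sym^{n+2}V$, where $D$ is the derivation with $Dv=v^2$ for $v\in V$.
\end{lemma}
\begin{proof}
The description of $R_m:=\BM_m(\Conf_mY;\FF_2)$ that we need is due to Bianchi \cite{Bi}. We recall it in a form that displays the boundary map. The one point compactification of $\Conf_m(Z\setminus x)$ is a homotopy functor of the pointed complex $(Z,x)$, and taking unions makes the sum of the groups $R_m$ a commutative algebra. A based loop $\gamma$ gives a class $\gamma^{[m]}$, the image of the simplex of $m$ points on an interval. Subdividing simplices gives
$$\gamma^{[i]}\gamma^{[j]}=\binom{i+j}{i}\gamma^{[i+j]},\qquad(\gamma\delta)^{[m]}=\sum_{i+j=m}\gamma^{[i]}\delta^{[j]}.$$
So $\gamma\mapsto\sum_m\gamma^{[m]}$ is a homomorphism to an abelian group of exponent two. We thus get an equivariant map from the divided power algebra on $H_1(\Sigma;\FF_2)$ to $\bigoplus R_m$. The same discussion applies when $\Sigma$ is replaced by a wedge of circles.

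Build $\Sigma$ from loops $a_1,\dots,a_{2g}$ at $x$ and a square, with the left side attached along the product of commutators $w$ and the other sides sent to $x$. Grouping the points in the square by vertical lines gives a cell structure on $\Conf_mY$. The cells of lowest dimension $m$ are the monomials $\prod a_i^{[m_i]}$. An $(m+1)$-cell has $j\geq1$ points on one vertical line, and its boundary is a multiple of $w^{[j]}=0$. So the monomials form a basis, our map is an isomorphism, and $R_m^*=\Sym^mV$.

The boundary map $R_{m+1}\to R_m$ of Lemma \ref{lem: exp} merges two adjacent points on one of the loops. It acts on each factor of a monomial in turn by $a_i^{[j+1]}\mapsto j\,a_i^{[j]}$, so it is dual to $D$.
\end{proof}

The polynomial $\Delta=\prod_{0\neq v\in V}v$ is $Q$-invariant of degree $4^g-1$, and $D\Delta=\Delta\sum_vv=0$. Write $n+1$ as either $2j$ or $2j+4^g-1$. Accordingly, $f\mapsto f^2$ or $f\mapsto\Delta f^2$ embeds $\Sym^jV$ equivariantly in $W^*$. Our hypothesis on $n$ gives $j\geq2^{2g^2+g}>|Q|$.

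We now use a standard fact about symmetric powers. No nontrivial element of $Q$ is a scalar, so some vector in $V^*\otimes\bar\FF_2$ has an orbit consisting of $|Q|$ pairwise nonproportional vectors. Since $j\geq|Q|-1$, evaluation on this orbit maps $\Sym^jV\otimes\bar\FF_2$ onto the regular representation $\bar\FF_2[Q]$. That module is projective and self-dual, so it is a submodule of $W^*\otimes\bar\FF_2$ and a quotient of $W\otimes\bar\FF_2$. Cohomology is right exact in the cohomological dimension, so Shapiro's lemma gives a surjection
$$H^{4g-2}(\Mod_g^1;W)\otimes\bar\FF_2\longrightarrow H^{4g-2}(\Mod_g^1(2);\bar\FF_2),$$
where $\Mod_g^1(2)$ is the kernel of $\Mod_g^1\to Q$. The dimension of the target is at least the corresponding rational Betti number.

When $g=1$, the kernel is the pure braid group on three strands, whose second Betti number is $2$. When $g\geq2$, it is an extension of the level two subgroup $\Mod_g(2)$ by $\pi_1T^1\Sigma$, so its rational cohomology in degree $4g-2$ is $H^{4g-5}(\Mod_g(2);\mathbb Q)$. Fullarton--Putman \cite[Theorem A]{FP} prove that this has dimension at least $|Q|/(g(4^g-1))$, which is at least $24$. This completes the proof of Theorem \ref{thm: surfaces}.\qed

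\section{Orbifolds with cone points}\label{sec: cones}

\subsection{The homology of the pieces}

Fix $S$ with $\kappa=\kappa(S)\geq9$, and say that a degree is \emph{in range} if it is at most $\kappa-4$. Abbreviate $U_a:=U_{0,\{a\}}$ and $U_{22}:=U_{0,\{2,2\}}$.

\begin{lemma}\label{lem: pieces}
In range, the following hold.
\begin{enumerate}
\item $F_0$ has the homology of a point.
\item $\BM_*(U_a)$ is $\ZZ$, concentrated in degree $2$.
\item If $U_{22}$ is nonempty, $\BM_j(U_{22})$ is $\ZZ/2,\ZZ,\ZZ$ for $j=2,3,4$, and zero otherwise.
\item All other sets $U_{h,\ba}$ with $(h,\ba)\neq(0,\emptyset)$ have zero Borel--Moore homology. So does $\Sub_S(G)$ if $S$ is compact.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is Proposition \ref{prop: genus zero} and Lemma \ref{lem: link}. For the rest, put $e=|\ba|$ and $k=k(h,\ba)$, and note that $2h+e+k\geq\kappa$. Divide $U_{h,\ba}$ into the open part where the base point is regular and the closed parts where it is a cone point of a given order. A direction at a cone point is just a direction on the underlying Riemann surface.

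Suppose $h\geq1$ or $e\geq3$. Then each part is a bundle over a space $\cB_{h,\ba'}$ with $|\ba'|\geq e-1$, whose fiber is $\exp_k$ of a punctured surface. By \eqref{eq: harer} and Lemma \ref{lem: exp}, its Borel--Moore homology vanishes below degree $2h+e-3+k\geq\kappa-3$. A compact $S$ is handled in the same way, without the fiber.

Suppose $h=0$ and $e=2$, so that $k=\kappa-1$. Let $\hat U$ be the space of all triples $(\bar X,v,P)$, hyperbolic or not, topologized as in Proposition \ref{prop: filling}. Its open part is again a bundle as above. Each closed part is $(\exp_k\CC^*)/\RR_+$, whose Borel--Moore homology vanishes below degree $k-1$. So $\BM_*(\hat U)$ vanishes in range. We have $\hat U=U_{0,\ba}$ unless $\ba=\{2,2\}$, which proves part 4.

If $\ba=\{2,2\}$, then $\hat U\setminus U_{22}$ is the closed set where $|P|=1$, that is, the space of directions on $\CC^*/(z\sim1/z)$ modulo $z\mapsto-z$. Setting $w=z^2$ and measuring angles from $z\partial_z$, this is
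$$(\CC^*\times\bbS^1)\,/\,(w,\theta)\sim(1/w,\theta+\pi).$$
It is an orientable $3$-manifold homotopy equivalent to a Klein bottle, so its Borel--Moore homology is $\ZZ/2,\ZZ,\ZZ$ in degrees $1,2,3$. Part 3 follows from the long exact sequence.

Finally, suppose $h=0$ and $e=1$, so that $k\geq\kappa-1$. The closed part of $U_a$ is $L_k$, which has the homology of a point in range. The open part is $(\exp_k\CC^*)/\RR_+$ with the circle of one point sets removed, so in range its Borel--Moore homology is $\ZZ$ in degrees $1$ and $2$. We have $\BM_0(U_a)=0$, since every base vector can be pushed out a cusp. So the classes in degrees $0$ and $1$ cancel, giving part 2.
\end{proof}

We need two specific cycles. Let $O$ be either $U_a$ or $U_2\cup U_{22}$, and let $Z\subset O$ be the closed set where the base point is a cone point. Moving the base point by less than a third of the distance to the nearest other elliptic fixed point identifies a neighborhood of $Z$ with $Z\times\RR^2$, compatibly with the strata. So there is an intersection map $\BM_j(O)\to\BM_{j-2}(Z)$, and it commutes with boundary maps.

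\begin{lemma}\label{lem: cycles}
Intersection with $Z$ gives an isomorphism $\BM_2(U_a)\to H_0(L_k)=\ZZ$. If $U_{22}$ is nonempty, the boundary map $\BM_3(U_{22})\to\BM_2(U_2)$ is an isomorphism.
\end{lemma}
\begin{proof}
All these groups are infinite cyclic, so it suffices to prove surjectivity. Let $\mu_a$ be the group of $a$-th roots of unity. Send $z\in\CC\setminus\mu_a$ to the orbifold $(\CC\setminus\mu_a)/\mu_a$ with base vector $\partial_z$ at $z$. This is a proper map to $U_a$, and it meets $Z$ transversally at $z=0$ only. This proves the first claim.

For $0<t<1$, give the orbifold $(\CC^*\setminus\{\pm t,\pm t^{-1}\})/(z\sim1/z)$ the base vector $z\partial_z$ at $z$. The resulting group depends only on $t$ and $w=z^2$. By Proposition \ref{prop: filling}, this defines a proper map from an oriented $3$-manifold to $U_{22}$. It meets $Z$ transversally in the arc $w=1$. As $t\to0$, this arc converges to $\cA'$ by Lemma \ref{lem: conformal}(2), so it leaves $O$. As $t\to1$, the coordinate $\log z/\log t$ shows that it converges to $(\CC\setminus\mu_2)/\mu_2\in U_2$, based at the cone point. So the boundary of our $3$-cycle has intersection number $\pm1$ with $Z\cap U_2$.
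\end{proof}

\subsection{The homotopy type in a range}

\begin{theorem}\label{thm: orbifolds}
If $\kappa(S)\geq9$, there is a $(\kappa(S)-4)$-connected map $W_S\longrightarrow M_S$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm: pi1}, $M_S$ is simply connected. Let $K_1$ be the union of $F_0$, all the $U_a$, and $\cA'$ if it lies in $M_S$. Let $K_2=K_1\cup U_{22}$. Both sets are closed, and $H_*(M_S,K_2)$ vanishes in range by Lemma \ref{lem: pieces}(4).

The sets $U_a$ and $\cA'$ are open and closed in $K_1\setminus F_0$. So in range, the reduced homology of $K_1$ consists of one $\ZZ$ in degree $2$ for each order $a$, together with $\BM_1(\cA')=\ZZ/2$ if $\cA'\subset M_S$. If $S$ has fewer than two cone points of order $2$, then $K_2=K_1$ and this is the homology of $W_S$.

Otherwise, consider the pair $(K_2,K_1)$. Since $H_1(K_2)=H_1(M_S)=0$, the group $\BM_2(U_{22})=\ZZ/2$ maps isomorphically to $H_1(K_1)$. By Lemma \ref{lem: cycles}, $\BM_3(U_{22})$ maps isomorphically to the summand of $H_2(K_1)$ with $a=2$; the other components vanish because $U_{22}$ does not accumulate on $U_a$ for $a\neq2$. The class in degree $4$ survives. As $\kappa-4\geq5$, in both cases $M_S$ has the same homology as $W_S$ in range.

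It remains to realize this by a map. Let $W'\subset W_S$ be the wedge of the $2$-spheres. By the Margulis lemma there is $\epsilon>0$ such that two distinct elliptic fixed points of a group in $M_S$ can lie within $\epsilon$ of $o$ only if both have order $2$. Identify each sphere of $W'$ with the one point compactification of the ball $B(o,\epsilon)$, and define $\Phi:M_S\to W'$ as follows. If $\Gamma$ has a fixed point in this ball whose order indexes a sphere of $W'$, send $\Gamma$ to that point of that sphere. Otherwise, send $\Gamma$ to the wedge point. This map is continuous, and by Lemma \ref{lem: cycles} it is an isomorphism on $H_2$. By the Hurewicz theorem there is $\iota:W'\to M_S$ with $\Phi\circ\iota\simeq\mathrm{id}$.

If $W_S=W'$, then $\iota$ is an isomorphism on homology in range. Otherwise, the relative Hurewicz theorem gives $\pi_4(M_S,W')\cong H_4(M_S)\cong\ZZ$. Since $\iota$ is injective on $\pi_3$, a generator is represented by a map $\bbS^4\to M_S$, and we take the wedge of this map with $\iota$. Either way, we get a map $W_S\to M_S$ between simply connected spaces that is an isomorphism on homology in degrees at most $\kappa-4$. Such a map is $(\kappa-4)$-connected.
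\end{proof}

\end{document}
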